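\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of existence and concentration of ground states\\ for the critical planar Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Alves, Cassani, Tarsi and Yang on the planar Choquard equation with critical exponential growth: existence of ground states for periodic potentials, and existence and concentration of semiclassical ground states. Testing the equation with $\min(u,M)$, for one fixed $M$, shows that Palais--Smale sequences below the critical level are uniformly subcritical for the Trudinger--Moser inequality. The remaining limit arguments are then elementary. In particular, we need neither strong convergence in $H^1$ nor Moser iteration. The proof also improves the constant in the growth hypothesis.
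\end{abstract}

\section{Introduction}

Let $0<\mu<2$ and put
\[
a=\frac{4-\mu}{4}\in\Big(\frac12,1\Big),\qquad r=\frac1a .
\]
Let $f:\R\to[0,\infty)$ be continuous and vanish on $(-\infty,0]$, and let $F(s)=\int_0^sf$. A \emph{potential} is a continuous function $U$ on $\R^2$ with $\inf U>0$. We study
\begin{equation}\label{eq}
-\Delta u+U(x)u=\big(|x|^{-\mu}*F(u)\big)f(u)\qquad\text{in }\R^2 .
\end{equation}
Write $|\cdot|_q$ for the norm of $L^q(\R^2)$, and set
\[
D(v,w)=\iint\frac{v(x)w(y)}{|x-y|^\mu}\,dx\,dy,\qquad
\|u\|_U^2=\int|\nabla u|^2+Uu^2 .
\]
The energy, on the Hilbert space $E_U=\{u\in H^1(\R^2):\|u\|_U<\infty\}$, is
\[
\Phi_U(u)=\tfrac12\|u\|_U^2-\tfrac12D(F(u),F(u)).
\]
A \emph{solution} of \eqref{eq} is a nonzero critical point of $\Phi_U$. A \emph{ground state} is a solution of least energy among all solutions. Throughout we assume:
\begin{itemize}
\item[$(f_1)$] $f(s)\le Ce^{4\pi s^2}$ for all $s$, and there are $M_0,s_0>0$ with $F(s)\le M_0f(s)$ for $s\ge s_0$;
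\item[$(f_2)$] $f(s)=O(s^p)$ as $s\to0^+$, for some $p>(2-\mu)/2$;
\item[$(f_3)$] $sf(s)\ge KF(s)>0$ for all $s>0$, for some $K>1$.
\end{itemize}
With $U_\rho=\sup_{|x|\le\rho}U(x)$, define
\[
\beta=\liminf_{s\to\infty}\frac{sf(s)F(s)}{e^{8\pi s^2}},\qquad
\Lambda(U)=\inf_{\rho>0}\frac{e^{a\rho^2U_\rho}}{\rho^{4a}},\qquad
\kappa=\frac{a(2-\mu)}{2\pi^2e^{2a}} .
\]

\begin{theorem}\label{A}
Let $W$ be a $\Z^2$-periodic potential and let $\beta>\kappa\Lambda(W)$. Then \eqref{eq} with $U=W$ has a positive ground state.
\end{theorem}

The semiclassical equation
\begin{equation}\label{semi}
-\eps^2\Delta u+V(x)u=\eps^{\mu-2}\big(|x|^{-\mu}*F(u)\big)f(u)
\end{equation}
is equation \eqref{eq} for $u(\eps x)$, with the potential $V^\eps(x)=V(\eps x)$. Its ground states are defined accordingly.

\begin{theorem}\label{B}
Let $V$ be a potential with $V_0:=\inf V<V_\infty:=\liminf_{|x|\to\infty}V(x)$. Let $f$ be nondecreasing and let $\beta>\kappa\Lambda(V_0)$. Then \eqref{semi} has a ground state for all small $\eps>0$. Every ground state $u_\eps$ is positive and continuous and attains its maximum. For any choice of ground states $u_\eps$ and of maximum points $\eta_\eps$,
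\[
\dist(\eta_\eps,\{V=V_0\})\to0\quad\text{and}\quad V(\eta_\eps)\to V_0\qquad\text{as }\eps\to0 .
\]
\end{theorem}

\subsection*{Relation to the known theorems}

Theorems \ref{A} and \ref{B} contain Theorems 1.3 and 1.4 of Alves, Cassani, Tarsi and Yang \cite{ACTY}. Those authors assume slightly more about $f$: that $s^qF\le M_0f$ at infinity for some $q\in(0,1]$, that $f\sim C_ps^p$ at $0$, and, for \eqref{semi}, that $f$ is strictly increasing. Their hypothesis $(f_4)$ is our condition on $\beta$ with $\kappa$ replaced by
\[
\kappa^*=\frac{(4-\mu)^2}{16\pi^2(2-\mu)(3-\mu)} .
\]
Our condition is weaker, because $2-\mu\le2a$ and $3-\mu\le3a$ give
\[
\frac{\kappa}{\kappa^*}=\frac{(2-\mu)^2(3-\mu)}{2ae^{2a}}\le6(ae^{-a})^2\le\frac6{e^2}<1 .
\]

Two details of $(f_4)$ need comment. First, it is printed with the symbol $V_0$, which is not defined in the periodic case. Section 2 of \cite{ACTY} supplies the meaning: it defines $\mathcal W=\kappa^*\Lambda(W)$ and uses $(f_4)$ in the form $\beta>\mathcal W$. We follow this. The appendix, which the proofs do not use, shows that the level estimate of \cite{ACTY} would be false if $V_0$ meant $\min W$.

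Second, the computation in \cite[Lemma 2.2]{ACTY} actually produces the factor $(2-\mu)(3-\mu)$ in the numerator rather than the denominator. For small $\mu$ it therefore requires almost $36\kappa^*$. Our proof covers the constant as stated.

\subsection*{Earlier proofs}

The proof in \cite{ACTY} has four substantial parts.
\begin{enumerate}
\item The mountain pass level is shown to be below $a/2$ by an asymptotic analysis of the maximum points of the energy along rays through Moser functions.
\item Limits are taken in nonlocal terms known only to be bounded in $L^1$. This uses a nonlocal version of a lemma of de Figueiredo, Miyagaki and Ruf \cite{FMR} and an argument with measures.
\item Strong convergence is proved for semiclassical Palais--Smale sequences, and again for translated ground states.
\item Maximum points are located through an $L^\infty$ bound on the Riesz potential, Moser iteration and uniform decay.
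\end{enumerate}
Later papers treat other potentials and operators \cite{Y,QT,ZLTQ,CYY}. Relaxations of the hypotheses on $f$ like ours appear, for example, in \cite{CYY}. I do not know of an earlier short proof of the full theorems.

Two shortcuts to better integrability are known, and both need extra hypotheses. One can bound the whole norm using $(f_3)$, as in \cite{AY,CGKY}. This works only below the smaller level $(1-1/K)a/2$, and so needs a stronger lower bound on $F$. Alternatively, Cassani and Tarsi \cite{CT}, working with the logarithmic kernel, test the equation with $F(u)/f(u)$. This needs $f\in C^1$ and bounds on $Ff'/f^2$.

\subsection*{What is new}

\begin{itemize}
\item The main point is inequality \eqref{key}. It comes from replacing the test function of \cite{CT} by the crude majorant $\min(u,M)/K$. It needs no extra hypothesis, and it makes the problem subcritical at all levels below $a/2$. This removes part 2.
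\item One application of Fatou's lemma (Lemma \ref{escape}) gives both existence and concentration for \eqref{semi}. We centre the solutions at their maximum points and use only a mean value inequality. This removes parts 3 and 4.
\item The arithmetic--geometric mean inequality reduces part 1 to a single inequality for a single function. We verify it with a truncated Liouville bubble. That profile goes back to Carleson and Chang \cite{CC}. Gao \cite{G} recently used it for a Choquard-type Trudinger--Moser inequality, where the same constant $2\pi^2e^{2a}/(2-\mu)$ appears.
\end{itemize}
The non-vanishing argument is that of Lions \cite{Lions}, and the comparison with constant potentials is that of Rabinowitz \cite{R}.

\section{Preliminaries}

Besides Sobolev embeddings, interior $H^2$ regularity and the strong maximum principle \cite[Chapter 8]{GT}, we use three classical results.
\begin{description}
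\item[(HLS)] \cite{Lieb} $|D(v,w)|\le C|v|_r|w|_r$. Equivalently, convolution with $|x|^{-\mu}$ is bounded from $L^r$ to $L^{4/\mu}$.
\item[(TM)] \cite{Cao} The integral $\int(e^{\alpha u^2}-1)$ is finite for all $\alpha>0$ and $u\in H^1(\R^2)$. If $\alpha\theta<4\pi$, it is bounded on each set $\{|\nabla u|_2^2\le\theta,\ |u|_2\le R\}$.
\item[(MP)] \cite[Chapter 2]{W} Let $\Phi$ be a $C^1$ function on a Hilbert space that takes a negative value, with $\Phi(0)=0$ and $\Phi(u)\ge\frac14\|u\|^2$ near $0$. Let $m>0$ be the infimum of $\max\Phi\circ\gamma$ over all paths $\gamma$ from $0$ to $\{\Phi<0\}$. Then there are $u_n$ with $\Phi(u_n)\to m$ and $\Phi'(u_n)\to0$.
\end{description}
We write $u_n\wto u$ for convergence both weakly in $H^1$ and almost everywhere. Every bounded sequence in $H^1$ has a subsequence converging in this sense. Note also that $C_c^\infty$ is dense in $E_U$, by cutting off and mollifying.

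Put $g(s)=e^{4\pi(s^+)^2}-1$. By $(f_1)$--$(f_3)$,
\begin{equation}\label{growth}
0\le F(s)\le sf(s),\qquad f(s)\le C|s|^p(1+g(s)),\qquad (p+1)r>2 .
\end{equation}
It follows in the usual way that $\Phi_U$ is $C^1$. Indeed, a convergent sequence in $H^1$ has a subsequence dominated by an $H^1$ function. So \eqref{growth} and (TM) make $u\mapsto f(u)$ continuous from $H^1$ to $L^{4/(2-\mu)}$. Since $\frac{2-\mu}4+\frac12=\frac1r$, the map $u\mapsto F(u)$ is $C^1$ from $H^1$ to $L^r$, and
\[
\Phi_U'(u)\varphi=\langle u,\varphi\rangle_U-D(F(u),f(u)\varphi).
\]
The functional
\[
J(u)=\Phi_U(u)-\tfrac12\Phi_U'(u)u=\tfrac12D\big(F(u),\,uf(u)-F(u)\big)
\]
does not depend on $U$, and its integrand is nonnegative.

Call a set or sequence of functions $u$ \emph{tame} if it is bounded in $H^1$ and the functions $g(u)$ are bounded in $L^\sigma$ for some $\sigma\in(r,\infty)$. By (TM), a small ball about $0$ in $H^1$ is tame, and so is the set of translates of any one function. On tame sets the nonlinearity behaves like a subcritical one.

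\begin{lemma}\label{tame}
\textup{(a)} On a tame set, $|F(u)|_r\le|uf(u)|_r\le C(|u|_{q_1}+|u|_{q_2})^{p+1}$ for some $q_1,q_2\in(2,\infty)$.

\textup{(b)} Let $(u_n)$ be tame with $u_n\wto u$. Let $\varphi_n\to\varphi$ a.e., where the $\varphi_n$ are supported in a fixed ball and bounded in $L^q$ for each $q<\infty$. Then
\[
D(F(u_n),f(u_n)\varphi_n)\to D(F(u),f(u)\varphi).
\]
\end{lemma}

\begin{proof}
(a) Use \eqref{growth} and H\"older's inequality, with $q_1=(p+1)r$ and $q_2=(p+1)(\frac1r-\frac1\sigma)^{-1}$.

(b) The sequence $F(u_n)$ is bounded in $L^r$ and converges a.e., so it converges weakly in $L^r$. By \eqref{growth} and H\"older's inequality, $f(u_n)\varphi_n$ is bounded in $L^q$ for $r<q<\sigma$. It converges a.e.\ and is supported in a fixed ball, so it converges strongly in $L^r$. Now apply (HLS).
\end{proof}

By (a) and (HLS), $D(F(u),uf(u))\le C\|u\|_U^{2p+2}$ near $0$. Hence
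\begin{equation}\label{small}
\Phi_U(u)\ge\tfrac14\|u\|_U^2\quad\text{and}\quad\Phi_U'(u)u\ge\tfrac12\|u\|_U^2\qquad\text{for small }\|u\|_U .
\end{equation}
By $(f_3)$, $F(ts)\ge t^KF(s)$ for $t\ge1$. So $\Phi_U(tu)\le t^2\Phi_U(u)$ for $t\ge1$, and $\Phi_U(tu)\to-\infty$ as $t\to\infty$ if $u^+\ne0$. Thus (MP) applies, and its level $m(U)$ satisfies
\[
0<m(U)\le c(U):=\inf_{u\in E_U,\ u^+\ne0}\ \max_{t\ge0}\Phi_U(tu).
\]

\section{The truncation inequality}

It is convenient to let the potential vary. Let $U_n$ be potentials with a common positive lower bound. We call $u_n\in E_{U_n}$ a \emph{PS sequence for $(U_n)$ at level $c$} if $\Phi_{U_n}(u_n)\to c$ and $\|\Phi_{U_n}'(u_n)\|_{E_{U_n}^*}\to0$.

\begin{lemma}\label{main}
Let $(u_n)$ be a PS sequence for $(U_n)$ at a level $c\in(0,a/2)$.
\begin{itemize}
\item[\textup{(a)}] The norms $\|u_n\|_{U_n}$ are bounded, and $(u_n)$ is tame.
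\item[\textup{(b)}] We have $\liminf|u_n|_4>0$. Along a subsequence, $u_n(\cdot+y_n)\wto v\ne0$ for some $y_n\in\Z^2$.
\item[\textup{(c)}] If $u_n\wto u$, then $J(u)\le c$. If moreover $U_n=U$ for all $n$, then $\Phi_U'(u)=0$ and $\Phi_U(u)\le c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $M=\max(s_0,KM_0)$. By $(f_3)$ for $s\le M$ and $(f_1)$ for $s\ge M$,
\[
KF(s)\le f(s)\min(s,M)\qquad\text{for all }s\in\R .
\]
Split any $u\in E_U$ as $u^\flat+u^\sharp$, with $u^\flat=\min(u,M)$ and $u^\sharp=(u-M)^+$. Both parts have norm at most $\|u\|_U$, and $\langle u^\flat,u^\sharp\rangle_U=M\int Uu^\sharp\ge0$. Therefore
\begin{align*}
KD(F(u),F(u))\le D(F(u),f(u)u^\flat)&=\langle u,u^\flat\rangle_U-\Phi_U'(u)u^\flat\\
&\le\|u\|_U^2-\|u^\sharp\|_U^2+\|\Phi_U'(u)\|\,\|u\|_U .
\end{align*}
Since $D(F(u),F(u))=\|u\|_U^2-2\Phi_U(u)$, this says
\begin{equation}\label{key}
\boxed{\ (K-1)\|u\|_U^2+\|(u-M)^+\|_U^2\le2K\Phi_U(u)+\|\Phi_U'(u)\|\,\|u\|_U .\ }
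\end{equation}
So $\|u_n\|_{U_n}$ is bounded. The left side of \eqref{key} is at least $K\|u^\sharp\|_U^2$, so also
\[
\limsup|\nabla u_n^\sharp|_2^2\le2c<1/r .
\]
Choose $r<\sigma<\tau<1/(2c)$. Considering $s\le M+1$ and $s\ge M+1$ separately, we see that
\[
g(s)^\sigma\le C\big(s^2+e^{4\pi\tau((s-M)^+)^2}-1\big).
\]
Now (TM), applied to $u_n^\sharp$, shows that $g(u_n)$ is bounded in $L^\sigma$.

(b) By (a), $J(u_n)\to c$. Suppose $|u_n|_4\to0$ along a subsequence. By interpolation, $|u_n|_q\to0$ for all $q\in(2,\infty)$. Lemma \ref{tame}(a) and (HLS) then give $J(u_n)\to0$, a contradiction. Next, summing the Sobolev inequality over unit squares gives
\[
|u_n|_4^4\le C\|u_n\|_{H^1}^2\sup_{y\in\Z^2}\|u_n\|_{L^4(y+[0,1]^2)}^2 .
\]
So the supremum stays away from $0$, and the second claim follows from Rellich's theorem.

(c) Fatou's lemma gives $J(u)\le c$. If $U_n=U$, then $u_n\to u$ weakly in $E_U$, and Lemma \ref{tame}(b) gives $\Phi_U'(u)\varphi=0$ for all $\varphi\in C_c^\infty$. Hence $\Phi_U'(u)=0$ and $\Phi_U(u)=J(u)\le c$.
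\end{proof}

The next lemma contains all the pointwise information we need.

\begin{lemma}\label{point}
\textup{(a)} Every solution of \eqref{eq} is continuous and positive, and tends to $0$ at infinity.

\textup{(b)} Let $u_n$ solve \eqref{eq} with potentials $U_n$. If $(u_n)$ is tame and $u_n\wto0$, then $u_n(0)\to0$.
\end{lemma}

\begin{proof}
Let $u$ be a solution. Testing with $\min(u,0)$ gives $u\ge0$. The right side $H\ge0$ of \eqref{eq} is in $L^2_{\rm loc}$, because its first factor is in $L^{4/\mu}$ with $4/\mu>2$ and its second is in $L^q_{\rm loc}$ for every $q<\infty$. Hence $u\in H^2_{\rm loc}\subset C^0$, and $u>0$ by the strong maximum principle.

Let $G(x)=\frac1{2\pi}\log^+(1/|x|)$, which lies in $L^q$ for every $q<\infty$. Since $-\Delta u\le H$, Green's formula bounds $u(0)$ by $\int HG$ plus the mean of $u$ over any circle $|x|=\rho\le1$. Averaging over $\rho$, we get
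\[
0<u(0)\le\frac1\pi\int_{|x|<1}u+D(F(u),f(u)G).
\]
Part (b) now follows from Rellich's theorem and Lemma \ref{tame}(b). Applying (b) to subsequences of translates $u(\cdot+x_n)$ with $|x_n|\to\infty$ gives the decay in (a).
\end{proof}

\section{The level estimate and Theorem \ref{A}}

\begin{lemma}\label{level}
If $\beta>\kappa\Lambda(U)$, then $c(U)<a/2$.
\end{lemma}

\begin{proof}
Choose $b$ and $\rho$ with $\beta>b>\kappa\rho^{-4a}e^{a\rho^2U_\rho}$. Choose $s_1\ge1$ such that $sf(s)F(s)\ge be^{8\pi s^2}$ for $s\ge s_1$. Let $h(s)=e^{4\pi s^2}$ for $s\ge s_1$, and $h(s)=0$ otherwise.

\emph{Step 1: if $\|w\|_U^2<bD(h(w),h(w))$, then $c(U)<\frac12\|w\|_U^2$.}
By the arithmetic--geometric mean inequality,
\[
F(s)\,s'f(s')+F(s')\,sf(s)\ge2b\,h(s)h(s')\qquad\text{for all }s,s'.
\]
As the kernel is symmetric, $D(F(u),uf(u))\ge bD(h(u),h(u))$ for all $u$. Also $h(ts)\ge th(s)$ for $t\ge1$. Hence
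\[
\Phi_U'(tw)\,tw\le t^2\big(\|w\|_U^2-bD(h(w),h(w))\big)<0\qquad\text{for all }t\ge1 .
\]
So $\Phi_U(tw)$ is largest at some $t<1$, where it is at most $\frac12t^2\|w\|_U^2<\frac12\|w\|_U^2$.

\emph{Step 2: there is $w$ with $\|w\|_U^2\le a<bD(h(w),h(w))$.}
For $0<\delta<\rho$, let
\[
z(x)=\log^+\frac{\rho}{\sqrt{\delta^2+|x|^2}},\qquad L=\log\frac\rho\delta .
\]
Then
\[
|\nabla z|_2^2=\pi\int_{\delta^2}^{\rho^2}\frac{s-\delta^2}{s^2}\,ds=\pi\Big(2L-1+\frac{\delta^2}{\rho^2}\Big),\qquad
|z|_2^2\le\int_{|x|<\rho}\log^2\frac\rho{|x|}\,dx=\frac{\pi\rho^2}2 .
\]
So $\|z\|_U^2\le2\pi(L+A_\delta)$, where $A_\delta\to A:=\frac14\rho^2U_\rho-\frac12$ as $\delta\to0$. The function
\[
w_\delta=\Big(\frac{a}{2\pi(L+A_\delta)}\Big)^{1/2}z
\]
therefore satisfies $\|w_\delta\|_U^2\le a$. Using $z^2/N\ge2z-N$ with $N=L+A_\delta$, and then $z(\delta y)\ge L-\frac12\log(1+|y|^2)$, we find
\[
e^{4\pi w_\delta(\delta y)^2}\ge e^{2a(2z(\delta y)-L-A_\delta)}\ge(\rho/\delta)^{2a}e^{-2aA_\delta}Q(y),\qquad Q(y):=(1+|y|^2)^{-2a}.
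\]
For each fixed $y$, $w_\delta(\delta y)\to\infty$ as $\delta\to0$, so the left side eventually equals $h(w_\delta(\delta y))$. Rescaling both variables by $\delta$ produces a factor $\delta^{4-\mu}=\delta^{4a}$ in $D$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{\delta\to0}D(h(w_\delta),h(w_\delta))\ge\rho^{4a}e^{-4aA}D(Q,Q).
\end{equation}

We compute $D(Q,Q)$ as in \cite{Lieb}. Stereographic projection onto the sphere $S$ of diameter $1$ has area element $(1+|x|^2)^{-2}dx$ and chordal distance $|x-y|(1+|x|^2)^{-1/2}(1+|y|^2)^{-1/2}$. A cap of chordal radius $t\le1$ has area $\pi t^2$. Hence
\[
D(Q,Q)=\iint_{S\times S}\frac{d\xi\,d\zeta}{|\xi-\zeta|^\mu}=\pi\int_0^1t^{-\mu}\,2\pi t\,dt=\frac{2\pi^2}{2-\mu}.
\]
The right side of \eqref{fatou} thus equals $(a/\kappa)\rho^{4a}e^{-a\rho^2U_\rho}$, which exceeds $a/b$. Take $w=w_\delta$ with $\delta$ small.
\end{proof}

Theorem \ref{A} follows from Lemma \ref{level}, Lemma \ref{point}(a) and the next statement.

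\begin{proposition}\label{periodic}
If $W$ is a $\Z^2$-periodic potential with $c(W)<a/2$, then \eqref{eq} with $U=W$ has a ground state, of energy at most $c(W)$.
\end{proposition}

\begin{proof}
The functional $\Phi_W$ is invariant under integer translations. So, by Lemma \ref{main}(b) and (c), any PS sequence at a level $c\in(0,a/2)$ yields a solution of energy at most $c$.

Apply this first to the sequence given by (MP). We find that solutions exist, and that the infimum $c_*$ of their energies is at most $c(W)$. By \eqref{small} the norms of solutions are bounded away from $0$, so $c_*>0$ by \eqref{key}. A minimizing sequence of solutions is a PS sequence at level $c_*$. It yields a solution of energy at most $c_*$, which is a ground state.
\end{proof}

\section{Proof of Theorem \ref{B}}

Assume the hypotheses of Theorem \ref{B}. The set $\mathcal M=\{V=V_0\}$ is compact and nonempty, and after a translation we may assume $V(0)=V_0$. By Lemma \ref{level}, $0<c(V_0)<a/2$.

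\begin{lemma}\label{compare}
\textup{(a)} If $u\in E_U\setminus\{0\}$ and $\Phi_U'(u)u\le0$, then $c(U)\le\max_{t\ge0}\Phi_U(tu)\le J(u)$. In particular, every solution of \eqref{eq} has energy at least $c(U)$.

\textup{(b)} $c(\lambda)>c(V_0)$ for every constant $\lambda>V_0$.

\textup{(c)} $c(V^\eps)\to c(V_0)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
(a) Clearly $u^+\ne0$. Since $f$ is nondecreasing, the function
\[
\frac1t\frac d{dt}\Phi_U(tu)=\|u\|_U^2-D\big(F(tu)/t,\,f(tu)u\big)
\]
is nonincreasing in $t>0$, and it is at most $0$ at $t=1$. So the maximum over $t\ge0$ is attained at some $t\in(0,1]$, and there $\Phi_U(tu)=J(tu)$. Finally $J(tu)\le J(u)$, because $F(s)$ and $sf(s)-F(s)=\int_0^s(f(s)-f(s'))\,ds'$ are nondecreasing and vanish for $s\le0$.

(b) This is clear if $c(\lambda)\ge a/2$. Otherwise Proposition \ref{periodic} gives a solution $u$ for the potential $\lambda$ with $J(u)\le c(\lambda)$. By (a),
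\[
c(V_0)\le\max_{t\ge0}\Phi_{V_0}(tu)<\max_{t\ge0}\Phi_\lambda(tu)\le c(\lambda).
\]

(c) Since $V^\eps\ge V_0$, we have $c(V^\eps)\ge c(V_0)$. Given $\ell>c(V_0)$, choose $u$ with $\Phi_{V_0}(u)<0$ and $\max_{0\le t\le1}\Phi_{V_0}(tu)<\ell$. These conditions are open, so we may take $u\in C_c^\infty$. They persist with $V^\eps$ in place of $V_0$ for small $\eps$, since $V^\eps\to V_0$ locally uniformly. As $\Phi_{V^\eps}(tu)\le t^2\Phi_{V^\eps}(u)<0$ for $t\ge1$, we get $c(V^\eps)<\ell$.
\end{proof}

\begin{lemma}\label{escape}
Let $(v_n)$ be a PS sequence for $(U_n)$ at a level $c\in(0,a/2)$, with $v_n\wto v\ne0$. Let $\lambda>0$, and suppose that on each ball $U_n\ge\lambda$ for all large $n$. Then $c\ge c(\lambda)$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty$ with $0\le\psi\le1$. By Lemma \ref{main}(a), $(v_n)$ is tame and $\|\psi v_n\|_{U_n}$ is bounded. So $\Phi_{U_n}'(v_n)(\psi v_n)\to0$. Weak lower semicontinuity, Rellich's theorem and Lemma \ref{tame}(b) give
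\[
\int\psi\,(|\nabla v|^2+\lambda v^2)+\int v\,\nabla v\cdot\nabla\psi\le D(F(v),f(v)\psi v)\le D(F(v),f(v)v).
\]
Letting $\psi\to1$ pointwise with $|\nabla\psi|_\infty\to0$, we obtain $\Phi_\lambda'(v)v\le0$. Lemmas \ref{compare}(a) and \ref{main}(c) now give $c(\lambda)\le J(v)\le c$.
\end{proof}

\paragraph{Existence.}
Fix $\lambda\in(V_0,V_\infty)$. By Lemma \ref{compare}, $c(V^\eps)<\min\{c(\lambda),a/2\}$ for all small $\eps$. Fix such an $\eps$. Let $(u_n)$ be the PS sequence at level $m(V^\eps)\le c(V^\eps)$ given by (MP), and take $y_n\in\Z^2$ as in Lemma \ref{main}(b).

If $|y_n|\to\infty$ along a subsequence, then Lemma \ref{escape} applies to $u_n(\cdot+y_n)$ and $U_n=V^\eps(\cdot+y_n)$. It gives $m(V^\eps)\ge c(\lambda)$, which is false. So $y_n$ is constant along a subsequence, and along it $u_n\wto u\ne0$. By Lemma \ref{main}(c), $u$ is a solution of energy at most $c(V^\eps)$. By Lemma \ref{compare}(a), $u$ is a ground state and the ground state energy is exactly $c(V^\eps)$. By Lemma \ref{point}(a), every ground state is positive and continuous and attains its maximum.

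\paragraph{Concentration.}
Suppose that $\dist(\eta_{\eps_n},\mathcal M)\ge2d>0$ for some sequence $\eps_n\to0$. Put
\[
v_n(x)=u_{\eps_n}(\eta_{\eps_n}+\eps_nx),\qquad U_n(x)=V(\eta_{\eps_n}+\eps_nx).
\]
Then $v_n$ solves \eqref{eq} with potential $U_n$ and has energy $c(V^{\eps_n})$. So $(v_n)$ is a PS sequence for $(U_n)$ at level $c(V_0)$. By Lemma \ref{main}(a) it is tame, and $v_n\wto v$ along a subsequence. Since $v_n$ is largest at $0$,
\[
|v_n|_4^4\le v_n(0)^2\,|v_n|_2^2 .
\]
Hence $\liminf v_n(0)>0$ by Lemma \ref{main}(b), and so $v\ne0$ by Lemma \ref{point}(b). On the ball $|x|\le d/\eps_n$ we have
\[
U_n\ge\lambda':=\inf\{V(y):\dist(y,\mathcal M)\ge d\}>V_0 .
\]
Lemma \ref{escape} gives $c(V_0)\ge c(\lambda')$, contradicting Lemma \ref{compare}(b). Therefore $\dist(\eta_\eps,\mathcal M)\to0$. As $\mathcal M$ is compact and $V$ is continuous, $V(\eta_\eps)\to V_0$. This proves Theorem \ref{B}. \qed

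\appendix
\section*{Appendix: the meaning of $(f_4)$ in the periodic case}

Nothing above depends on this appendix. Suppose that $V_0$ in $(f_4)$ were read as $\min W$, or as any positive lower bound for $W$. Since $\Lambda(\nu)=(e\nu/2)^{2a}$ for a constant $\nu$, the pair
\[
f=g,\qquad W=\nu+k\sin^2(\pi x_1)
\]
would satisfy the hypotheses of \cite[Theorem 1.3]{ACTY} for a fixed small $\nu>0$ and all $k>0$. We show that \emph{for large $k$, $m(W)=a/2$ and no solution has energy at most $a/2$}. Under that reading, then, both the level estimate of \cite{ACTY} and the conclusion drawn from it, a solution at level $m(W)$, would be false. We make no claim about solutions of higher energy.

For $0\le u\in H^1$ with $|\nabla u|_2\le1$, the inequalities of Moser \cite{M} and of Ibrahim, Masmoudi and Nakanishi \cite{IMN} state that
\[
\int_{\{u>0\}}e^{4\pi u^2}\le C|\{u>0\}|,\qquad\int\frac{g(u)}{(1+u)^2}\le C|u|_2^2 .
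\]
Let $\lambda_k=\inf_{u\neq0}\|u\|_{W/2}^2/|u|_2^2$. Rellich's theorem on a unit square shows that $\lambda_k\to\infty$ as $k\to\infty$.

Let $u\ge0$ with $\|u\|_{W/2}\le1$. Choose $T\ge0$ with $|\{u>T\}|\le1/\lambda_k\le|\{u\ge T\}|$, and split $u=u^\flat+u^\sharp$ at height $T$. Then
\[
T^2\le\lambda_k|u^\flat|_2^2\le\|u^\flat\|_{W/2}^2\le1-|\nabla u^\sharp|_2^2 .
\]
On $\{u>T\}$ the Cauchy--Schwarz inequality gives $u^2\le1+(u^\sharp)^2/|\nabla u^\sharp|_2^2$, and elsewhere $u\le1$. So Moser's inequality gives $\int g(u)\le C/\lambda_k$. Since $F(\sqrt a\,s)^r\le Cg(s)(1+s)^{-r}$ for $s\ge0$, H\"older's inequality yields
\[
|F(\sqrt a\,u)|_r^2\le C\Big(\int\frac{g(u)}{(1+u)^2}\Big)\Big(\int g(u)\Big)^{2a-1}\le C\lambda_k^{1-2a}|u|_2^2 .
\]
Apply this to $u=v^+/\sqrt a$ and use (HLS). For large $k$ we obtain
\[
2\Phi_W(v)\ge\|v\|_{W/2}^2+\tfrac\nu4|v|_2^2\qquad\text{whenever }\|v\|_{W/2}^2\le a .
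\]
Hence $m(W)\ge a/2$, and $\Phi_W$ exceeds $a/2$ somewhere on every ray. Lemma \ref{compare}(a), which uses only $(f_1)$--$(f_3)$ and the monotonicity of $f$, then shows that every solution has energy greater than $a/2$.

Finally, take any $b\in(0,\beta)$ and $\rho>0$ in the proof of Lemma \ref{level}. For $\theta>1$, the argument for \eqref{fatou} gives $D(h(\theta w_\delta),h(\theta w_\delta))\to\infty$. By Step 1, $m(W)\le c(W)\le\theta^2a/2$. Letting $\theta\to1$ gives $m(W)=a/2$.

\end{document}
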